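\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
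\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The two extremes of the Hopf--Galois correspondence]{The two extremes of the Hopf--Galois correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the minimal Hopf--Galois structures on all finite field extensions, normal or not and separable or not. A separable extension with a minimal structure has at most two Hopf--Galois structures altogether, which answers a question of T.~Ezome and C.~Greither.

We then prove a converse to the strong fundamental theorem of Greither and B.~Pareigis. If the Hopf--Galois correspondence is bijective, then the extension has a primitive element, and its separable part is a tower of almost classically Galois extensions and of members of one family attached to $\PSL_2(7)$. For quasisimple types, bijectivity is equivalent to being almost classical. This proves a conjecture of A.~Darlington and E.~A.~O'Brien.
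\end{abstract}

\maketitle

\section{Introduction}

Consider a finite field extension $L/K$. In the theory of S.~U.~Chase and M.~E.~Sweedler~\cite{CS69}, the part of the Galois group is taken by a $K$-Hopf algebra $H$ acting on $L$, and such an action is called a Hopf--Galois structure. The extension need not be normal or separable, and it may carry many structures. For each of them, taking fixed fields gives an injective map from the $K$-sub Hopf algebras of $H$ to the intermediate fields of $L/K$, the Hopf--Galois correspondence. There are two extreme possibilities for its image. It may contain every intermediate field, so that the fundamental theorem of Galois theory holds in full. Or it may contain only $K$ and $L$, and then the structure is called minimal.

Suppose that $L/K$ is separable, and let $G$ be the Galois group of its Galois closure, acting on the $K$-embeddings of $L$. C.~Greither and B.~Pareigis~\cite{GP87} identified the Hopf--Galois structures with the regular permutation groups $N$ normalised by $G$. They also found a sufficient condition for the correspondence to be bijective: the centraliser of $N$ should be contained in $G$. Structures with this property are called almost classical (see T.~Kohl~\cite{Koh98}), and the extensions admitting one are called almost classically Galois.

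How far this condition is from being necessary has been unclear. T.~Crespo, A.~Rio, and M.~Vela~\cite{CRV16} found bijective correspondences on extensions that are not almost classically Galois. On the other hand, after extensive computations, A.~Darlington and E.~A.~O'Brien~\cite[Conjecture 6.1]{DO25} conjectured that the condition is necessary when $N$ is a nonabelian simple group.

The opposite extreme was investigated by T.~Ezome and Greither~\cite{EG20}. They exhibited separable extensions with no minimal structure, with exactly one, and with at least two. They asked for an upper bound on the number of minimal structures in terms of the degree, already when $G$ is the holomorph of a characteristically simple group.

More is known for Galois extensions, where skew braces are available. Building on work of A.~Koch and P.~J.~Truman~\cite{KT20}, L.~Stefanello and S.~Trappeniers~\cite{ST23} showed that the image of the correspondence consists of the fixed fields of the left ideals of a skew brace on $G$. They used this to determine the Galois extensions on which every structure has a bijective correspondence. In the same language, C.~Tsang~\cite{Tsa26} began the classification of the minimal structures on Galois extensions, and M.~Damele~\cite{Dam26} completed it.

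In this paper we treat both extremes for arbitrary finite extensions. Call a separable extension \emph{exceptional} if $G$ is a wreath product $\PSL_2(7)\wr R$, with $R\le S_m$ transitive, in its product action on $8^m$ points. The results are the following.
\begin{enumerate}
\item A separable extension has a minimal structure if and only if $G$ has a regular minimal normal subgroup or the extension is exceptional. These are also precisely the Hopf--Galois extensions for which $G$ has a transitive minimal normal subgroup. Each of them has at most two Hopf--Galois structures in all, and we list them (Theorem~\ref{theorem: main}). On inseparable extensions, the minimal structures come from certain derivations (Theorem~\ref{theorem: inseparable}).
\item If $L/K$ is separable and $H$ has no normal $K$-sub Hopf algebras other than $K$ and $H$, then the correspondence is bijective if and only if the structure is almost classical or $L/K$ has no proper intermediate fields (Theorem~\ref{theorem: simple}). The conjecture of Darlington and O'Brien holds, and it holds for all quasisimple types (Theorem~\ref{theorem: conjecture}).
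\item If any structure on a finite extension has a bijective correspondence, then the extension has a primitive element, and its separable part is a tower of almost classically Galois extensions and exceptional extensions (Theorem~\ref{theorem: tower}).
\end{enumerate}
In particular, (1) determines all the Hopf--Galois structures on separable extensions without proper intermediate fields. It contains the theorems of L.~N.~Childs~\cite{Chi89} on prime degree, of N.~P.~Byott~\cite{Byo04} on simple Galois groups, and of Tsang and Damele. The conditions in (3) are necessary but not sufficient, and we do not claim a classification of the bijective correspondences for arbitrary $H$.

The two extremes are linked by opposite structures. If $H$ has no proper nontrivial normal sub Hopf algebras and its correspondence is bijective, then the opposite structure is minimal. This is how (2) and the separable part of (3) follow from (1).

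The proofs use consequences of the classification of finite simple groups. A minimal structure on a separable extension gives rise to a factorisation of a primitive permutation group. Such factorisations were analysed by B.~Baumeister~\cite{Bau97} and by M.~W.~Liebeck, C.~E.~Praeger, and J.~Saxl~\cite{LPS00}, and our Propositions~\ref{proposition: nonabelian} and~\ref{proposition: abelian} overlap with their results. In particular, the special role of $\PSL_2(7)$ in affine groups is not new, and it is also central to the work of Byott~\cite{Byo24} on holomorphs of soluble groups. We give direct proofs of the statements we need.

Section~\ref{sec: preliminaries} collects the background. Minimal structures are classified in section~\ref{sec: minimal}, and section~\ref{sec: bijective} is devoted to bijective correspondences.

\section{Preliminaries}\label{sec: preliminaries}

A \emph{Hopf--Galois structure} on a finite extension $L/K$ is given by a $K$-Hopf algebra $H$ and an $H$-module algebra structure on $L$ for which the natural map $L\otimes_KH\to\End_K(L)$ is bijective. It is \emph{minimal} if $H$ has exactly two $K$-sub Hopf algebras. For brevity, we call it \emph{bijective} if its Hopf--Galois correspondence is bijective. An intermediate field is \emph{proper} if it differs from both $K$ and $L$.

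\subsection{Separable extensions}

\begin{notation}
When $L/K$ is separable, $E$ is its Galois closure, $\Omega$ is the set of $K$-embeddings of $L$ in $E$, and $\omega\in\Omega$ is the inclusion. We regard $G=\Gal(E/K)$ as a transitive subgroup of $\Perm(\Omega)$, and we write $S$ for the stabiliser of $\omega$. A subgroup of $\Perm(\Omega)$ is \emph{$G$-stable} if it is normalised by $G$.
\end{notation}

The intermediate fields of $L/K$ correspond to the subgroups between $S$ and $G$, and so to the $G$-invariant partitions of $\Omega$. Thus a nontrivial extension has no proper intermediate fields exactly when $G$ is primitive.

By~\cite[Theorem 2.1]{GP87}, the Hopf--Galois structures on $L/K$ correspond to the $G$-stable regular subgroups $N$ of $\Perm(\Omega)$, with $H=E[N]^G$. We speak of \emph{the structure $N$}, and the isomorphism class of $N$ is its \emph{type}. The $K$-sub Hopf algebras of $H$ are the algebras $E[P]^G$ with $P$ a $G$-stable subgroup of $N$, and the normal ones are those with $P$ normal in $N$. The fixed field of $E[P]^G$ corresponds to the partition of $\Omega$ into $P$-orbits. These facts follow from Galois descent; see~\cite[section 2]{CRV16} and~\cite[section 2]{ST23}.

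The centraliser $N^{\op}$ of $N$ in $\Perm(\Omega)$ is again regular and $G$-stable, and it gives the \emph{opposite} structure. If we identify $\Omega$ with $N$, then $N=\lambda(N)$ and $N^{\op}=\rho(N)$, where
\begin{equation*}
\lambda(x)[y]=xy,\qquad \rho(x)[y]=yx^{-1}.
\end{equation*}
We have $(N^{\op})^{\op}=N$, and $N\cap N^{\op}$ is the centre of $N$. The structure $N$ is \emph{almost classical} if $N^{\op}\le G$. The extension is \emph{almost classically Galois} if $G$ has a regular normal subgroup.

\begin{lemma}\label{lemma: partitions}
Let $N$ be a structure on a separable extension $L/K$.
\begin{enumerate}
\item A $G$-invariant partition lies in the image of the Hopf--Galois correspondence if and only if it is $N^{\op}$-invariant. In particular, almost classical structures are bijective.
\item The orbits of a subgroup $P$ of $N$ form an $N$-invariant partition if and only if $P$ is normal in $N$.
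\item The $G$-stable normal subgroups of $N$ and those of $N^{\op}$ are in bijection, corresponding subgroups having the same orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Omega$ with $N$. The $N^{\op}$-invariant partitions are the partitions into cosets $Px$, that is, into the orbits of a subgroup $P$ of $N$. Here $P$ consists of the elements of $N$ that fix every part, so $P$ is $G$-stable if the partition is $G$-invariant. This gives (1). Likewise, the $N$-invariant partitions are those into cosets $xP$, which gives (2). Hence both families in (3) correspond to the partitions invariant under $G$, $N$, and $N^{\op}$.
\end{proof}

Let $P$ be a $G$-stable normal subgroup of $N$, with fixed field $F$. Then $N/P$ acts regularly on the set of $P$-orbits and gives the \emph{quotient structure} on $F/K$. Also, $P$ acts regularly on the orbit $P\omega$ and gives a structure on $L/F$.

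\begin{lemma}\label{lemma: subquotients}
If $N$ is bijective, then so are these structures on $F/K$ and $L/F$.
\end{lemma}

\begin{proof}
Every intermediate field $F'$ of $L/K$ corresponds to the orbits of a $G$-stable subgroup $Q$ of $N$. If $F'\subseteq F$, then $Q\omega\supseteq P\omega$. By regularity $Q\ge P$, and $F'$ is the fixed field attached to $Q/P$. If $F'\supseteq F$, then in the same way $Q\le P$, and $Q$ is certainly normalised by $\Gal(E/F)$.
\end{proof}

\subsection{Inseparable extensions}\label{subsec: inseparable}

Let $K$ have characteristic $p>0$. The Hopf algebra $H$ of a structure on $L/K$ is cocommutative, and $\Spec L$ is a torsor under the finite group scheme $\cG=\Spec H^*$. The $K$-sub Hopf algebras of $H$ correspond to the closed subgroup schemes of $\cG$. We use the following standard facts; see~\cite{CS69,Cha76} and~\cite[Chapter II]{DG70}. The first two can be checked over an algebraic closure of $K$, where the torsor becomes trivial.
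\begin{itemize}
\item The fixed field of the identity component $\cG^0$ is the separable closure $L_s$ of $K$ in $L$. The fixed field of the $i$th Frobenius kernel is $KL^{p^i}$.
\item If a closed subgroup scheme $\cG'$ has fixed field $F$, then the natural map $L\otimes_K\Lie(\cG')\to\Der_F(L)$ is bijective.
\item If $\cG$ equals its first Frobenius kernel, then $H$ is the restricted enveloping algebra of $\Lie(\cG)$, and its $K$-sub Hopf algebras correspond to the restricted subalgebras of $\Lie(\cG)$.
\end{itemize}

\subsection{Finite simple groups}

We write $v_r$ for the valuation at a prime $r$. By Legendre's formula, for all $k\ge1$,
\begin{equation}\label{eq: legendre}
v_r(k!)<\frac{k}{r-1}.
\end{equation}

Let $T$ be a finite nonabelian simple group. The classification enters our arguments through the next three results.

\begin{theorem}[Schreier's conjecture; {\cite[Lemma 4.8]{Faw13}}]\label{theorem: out}
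The group $\Out(T)$ is soluble, and $|\Out(T)|<|T|$.
\end{theorem}

\begin{theorem}[R.~M.~Guralnick and G.~Navarro~\cite{GN16}]\label{theorem: coset}
Let $Y$ be a normal subgroup of a finite group $X$. If all the elements of some coset of $Y$ are conjugate in $X$, then $Y$ is soluble.
\end{theorem}

\begin{theorem}[Guralnick~{\cite[Theorem 1]{Gur83}}]\label{theorem: guralnick}
Suppose that $T$ acts transitively on $p^a>1$ points, with $p$ prime. Then one of the following holds:
\begin{enumerate}
\item[(a)] $T=A_n$ in its natural action, with $n=p^a$;
\item[(b)] $T=\PSL_d(q)$ on points or hyperplanes, with $p^a=(q^d-1)/(q-1)$;
\item[(c)] $(T,p^a)$ is $(\PSL_2(11),11)$, $(M_{11},11)$, or $(M_{23},23)$;
\item[(d)] $(T,p^a)=(\PSU_4(2),27)$.
\end{enumerate}
\end{theorem}

We also use Scott's lemma~\cite[Theorem 4.16]{PS18}: a subgroup of $T^k$ that projects onto each factor is a direct product of full diagonal subgroups whose supports partition the set of factors.

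\section{Minimal structures}\label{sec: minimal}

Let $T_0=\PSL_2(7)$ act on the projective line $\PP$ over $\F_7$. A separable extension, or its group $G$, is \emph{exceptional} if $G$ is permutation isomorphic to $T_0\wr R$ acting on $\PP^m$, for some $m\ge1$ and some transitive $R\le S_m$. Such a group is primitive~\cite[Lemma 2.7A]{DM96}, and its only minimal normal subgroup is $T_0^m$, which is transitive but not regular. In particular, exceptional extensions are not almost classically Galois.

The following theorem is the main result of the paper.

\begin{theorem}\label{theorem: main}
For a finite separable extension $L/K$ of degree greater than one, the following are equivalent:
\begin{enumerate}
\item $L/K$ has a minimal Hopf--Galois structure.
\item $L/K$ has a Hopf--Galois structure, and $G$ has a transitive minimal normal subgroup.
\item $G$ has a regular minimal normal subgroup $M$, or $L/K$ is exceptional.
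\end{enumerate}
In the first case of \textup{(3)}, the only Hopf--Galois structures on $L/K$ are $M$ and $M^{\op}$, which coincide exactly when $M$ is abelian. The structure $M$ is minimal, and $M^{\op}$ is minimal if and only if $L/K$ has no proper intermediate fields.

An exceptional extension has exactly two Hopf--Galois structures. Both are minimal and of elementary abelian type.
\end{theorem}

The proof takes several steps. Until it is complete, $L/K$ is separable of degree greater than one and $N$ is a structure on it.

We deal first with the case $N\cong T^k$, where $T$ is nonabelian simple. The elements of the normaliser of $N$ in $\Perm(\Omega)$ that induce inner automorphisms on $N$ form the subgroup $N\times N^{\op}$, and the quotient by this subgroup is $\Out(N)\cong\Out(T)\wr S_k$. The two projections of $N\times N^{\op}$ commute with conjugation by $G$.

\begin{lemma}\label{lemma: diagonal}
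If $N\cong T^k$, then no $G$-stable subgroup of $N\times N^{\op}$ projects isomorphically onto both factors.
\end{lemma}

\begin{proof}
Identify $\Omega$ with $N$, and write $\iota(a)$ for conjugation by $a\in N$. Such a subgroup has the form
\begin{equation*}
D=\{\lambda(\alpha(x))\rho(x)\mid x\in N\}
\end{equation*}
for some $\alpha\in\Aut(N)$. Let $a\in N$. As $G$ is transitive, it contains an element $g$ of the form $y\mapsto a\beta(y)$, with $\beta\in\Aut(N)$. We have
\begin{equation*}
g\lambda(x)g^{-1}=\lambda(a\beta(x)a^{-1}),\qquad g\rho(x)g^{-1}=\rho(\beta(x)).
\end{equation*}
Since $g$ normalises $D$, it follows that $\iota(a)\beta\alpha=\alpha\beta$, that is, $\iota(a)^{-1}\alpha=\beta\alpha\beta^{-1}$. Hence all the elements of the coset $\Inn(N)\alpha$ are conjugate in $\Aut(N)$, contrary to Theorem~\ref{theorem: coset}.
\end{proof}

The use of valuations at the end of the next proof follows Damele's treatment of the Galois case~\cite{Dam26}.

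\begin{proposition}\label{proposition: nonabelian}
Suppose that $N$ is minimal and nonabelian. Then $N\le G$ or $N^{\op}\le G$. If $N$ is simple, then $N\le G$.
\end{proposition}

\begin{proof}
Characteristic subgroups of $N$ are $G$-stable, so $N\cong T^k$ with $T$ nonabelian simple. By minimality and Lemma~\ref{lemma: partitions}(3), $G$ is transitive on the simple factors of $N^{\op}$.

Assume that $N\not\le G$, so that $G\cap N=1$, and put $D=G\cap(N\times N^{\op})$. Then $D$ projects injectively to $N^{\op}$. Its projection to $N$ is $G$-stable, and so is $1$ or $N$. In the latter case both projections are bijective, against Lemma~\ref{lemma: diagonal}. Hence $D=G\cap N^{\op}$. This means that the group $A\cong G/D$ of automorphisms of $N$ induced by $G$ meets $\Inn(N)$ trivially.

We claim that $A$ permutes the simple factors of $N$ faithfully. The kernel of this action embeds in $\Out(T)^k$, so it is soluble by Theorem~\ref{theorem: out}. If it is nontrivial, then $A$ has a nontrivial normal $q$-subgroup $Q$ for some prime $q$. The fixed subgroup $C_N(Q)$ is proper and $G$-stable, so it is trivial, and $|N|\equiv1\pmod q$. Let $r$ be a prime divisor of $|N|$. By coprime action, $N$ has $Q$-invariant Sylow $r$-subgroups, and they are conjugate under $C_N(Q)$. So there is exactly one, and it is $G$-stable. This contradiction proves the claim.

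If $k=1$, then $A=1$ and every subgroup of $N$ is $G$-stable, which is absurd. This gives the last assertion.

In general, $|N|$ divides $|G|=|D||A|$, so the claim shows that
\begin{equation*}
[N^{\op}:D]\ \text{ divides }\ k!.
\end{equation*}
The projections of $D$ to the simple factors of $N^{\op}$ are conjugate under $G$, so they all have the same index $d$. Then $d^k$ divides $k!$, and $d=1$ by~\eqref{eq: legendre}. By Scott's lemma, $D$ is a product of $j$ full diagonal subgroups for some $j$. These are the minimal normal subgroups of $D$, so $G$ permutes their supports, and $j$ divides $k$. If $j<k$, then for an odd prime $r$ dividing $|T|$ we get
\begin{equation*}
\frac k2\le k-j\le v_r([N^{\op}:D])\le v_r(k!)<\frac k2.
\end{equation*}
Therefore $j=k$, and $N^{\op}=D\le G$.
\end{proof}

We turn to abelian types, for which we need two lemmas.

\begin{lemma}\label{lemma: two}
The group $T_0$ normalises exactly two regular elementary abelian subgroups $U$, $U'$ of $\Perm(\PP)$.
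\end{lemma}

\begin{proof}
The regular elementary abelian subgroups of $S_8$ are conjugate, with normaliser $\AGL_3(2)$. A Sylow $7$-subgroup of $\AGL_3(2)$ has normaliser of order $21$ in this group and of order $42$ in $S_8$. So a subgroup of order $7$ normalises exactly two of them, and $T_0$ normalises at most two.

It is classical that $T_0$ normalises one: it preserves the extended binary quadratic residue code of length $8$, whose automorphism group is $\AGL_3(2)$; see~\cite[Chapters 13 and 16]{MS77}. As $\AGL_3(2)\le A_8$, conjugation by an odd permutation in $\PGL_2(7)$ gives a second one.
\end{proof}

\begin{lemma}\label{lemma: fixed point}
Let $X$ and $Y$ be commuting groups of affine transformations of a finite affine space $\Lambda$ with translation space $W$. If $W$ is a semisimple $X$-module and $C_W(Y)=0$, then $X$ fixes a point of $\Lambda$.
\end{lemma}

\begin{proof}
The map
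\begin{equation*}
\delta\colon\Lambda\to\bigoplus_{y\in Y}W,\qquad \xi\mapsto(y\xi-\xi)_{y\in Y}
\end{equation*}
is affine and $X$-equivariant. Its linear part is injective because $C_W(Y)=0$, so by semisimplicity it has an $X$-linear left inverse $\sigma$. Then $\sigma\delta\colon\Lambda\to W$ is an $X$-equivariant bijection, and $X$ fixes the preimage of $0$.
\end{proof}

\begin{proposition}\label{proposition: abelian}
Suppose that $N$ is minimal and abelian, and that $N\not\le G$. Then $G$ is exceptional. Moreover, if $G=T_0\wr R$ acting on $\PP^m$, then $N$ is $U^m$ or $(U')^m$.
\end{proposition}

\begin{proof}
Here $N$ is an irreducible $\F_p[G]$-module for some prime $p$, and $G$ acts by affine transformations on $\Omega$, an affine space over $N$. The module is faithful, because $N=N^{\op}$ and $G\cap N=1$.

\textbf{A product decomposition.} Let $M$ be a minimal normal subgroup of $G$. Its orbits on $\Omega$ all have the same length, so it has no fixed point. By Clifford's theorem, $N=\bigoplus_jW_j$, where the $W_j$ are irreducible $M$-modules that are conjugate under $G$. If $Y=C_G(M)$ were nontrivial, then $C_N(Y)=0$, and $M$ would have a fixed point by Lemma~\ref{lemma: fixed point}. Hence $C_G(M)=1$. It follows that $M=T_1\times\dots\times T_m$, with each $T_i$ isomorphic to a nonabelian simple group $T$, and that $G$ embeds in $\Aut(T)\wr S_m$.

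The number of factors $T_i$ acting nontrivially on $W_j$ is independent of $j$. Suppose that it is at least two. Fix $j$, and let $X$ and $Y$ be two such factors, so that $C_{W_j}(X)=C_{W_j}(Y)=0$. By Clifford's theorem and Lemma~\ref{lemma: fixed point}, $X$ fixes a point of the affine space $\Omega/\bigoplus_{l\ne j}W_l$. This point is unique, so $M$ fixes it. As $\Omega$ is the product of these affine spaces, $M$ has a fixed point on $\Omega$, a contradiction.

Consequently $N=V_1\oplus\dots\oplus V_m$, where $V_i=[N,T_i]$ is a sum of nontrivial irreducible $T_i$-modules and is centralised by the other factors. Accordingly
\begin{equation*}
\Omega=\Omega_1\times\dots\times\Omega_m,\qquad \Omega_i=\Omega\Big/\bigoplus_{l\ne i}V_l,
\end{equation*}
and $G$ preserves this decomposition. For $l\ne i$, the perfect group $T_l$ acts on $\Omega_i$ by translations, and so trivially. Thus the $M$-orbits are products of $T_i$-orbits, and all the orbits of $T_1$ on $\Omega_1$ have the same length $p^a>1$.

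Put $e=\dim V_1$. Then $T$ embeds in $\SL_e(p)$. Since $p^{em}$ divides $|G|$, which divides $|\Aut(T)|^m\,m!$, we deduce from~\eqref{eq: legendre} that
\begin{equation}\label{eq: e}
e\le v_p(|\Aut(T)|).
\end{equation}

\textbf{The simple group.} Apply Theorem~\ref{theorem: guralnick} to the orbits of $T_1$ on $\Omega_1$. In case (c), inequality~\eqref{eq: e} gives $e=1$, which is impossible. In case (d), we have $|\Aut(T)|=2^7\cdot3^4\cdot5$, so $e\le4$. But $T$ has an elementary abelian subgroup of order $16$, whereas an elementary abelian $2$-subgroup of $\SL_4(3)$ is diagonalisable and so has order at most $8$.

Hence every orbit is as in (a) or (b). For given $T$ and $p^a$, these actions all have the same permutation character $\pi$. The fixed points of $t\in T_1$ on $\Omega_1$, if there are any, form an affine subspace, and their number is $p^{e-a}\pi(t)$. So every nonzero value of $\pi$ is a power of $p$.

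In case (a), a $3$-cycle shows that $p^a-3\ge2$ is a power of $p$. Then $p=3$ and $a\ge2$, so $p^a-3\equiv6\pmod9$, a contradiction.

In case (b), a transvection fixes $f=(q^{d-1}-1)/(q-1)$ points. As $p^a=qf+1$, the number $f$ is prime to $p$. So $f=1$ and $d=2$. Now $q\ge4$, and some diagonal element fixes exactly two points. Hence $p=2$ and $q=2^a-1$, with $a\ge3$. Write $q=\ell^s$ with $\ell$ prime. Since $q\equiv3\pmod4$, the exponent $s$ is odd. Then $(q+1)/(\ell+1)$ is an odd divisor of $2^a$, so $q=\ell$. Thus $\Aut(T)=\PGL_2(q)$, and~\eqref{eq: e} reads $e\le a+1$.

On the other hand, an element $u\in T_1$ of order $q$ is conjugate to $u^c$ for every nonzero square $c$ modulo $q$. So $u$ has at least $(q-1)/2$ distinct eigenvalues on $V_1$ over an algebraic closure of $\F_2$, and
\begin{equation*}
2^{a-1}-1\le e\le a+1.
\end{equation*}
This forces $a=3$, $T\cong T_0$, and $e\le4$. The nontrivial irreducible $\F_2[T_0]$-modules have dimensions $3$, $3$, and $8$, so $e=3$. In particular, $T_1$ is transitive on $\Omega_1$ and induces the whole of $\GL(V_1)$ on $V_1$.

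\textbf{The groups $G$ and $N$.} Identify $\Omega_1$ with $\PP$ so that $T_1$ becomes $T_0$, and transport this identification to each $\Omega_i$ by an element of $G$ conjugating $T_1$ to $T_i$. Then $G\le B\wr S_m$, where $B$ is the normaliser of $T_0$ in the affine group $V_1\rtimes T_0$. Since $[B\cap V_1,T_0]\le V_1\cap T_0=1$ and $C_{V_1}(T_0)=0$, we have $B=T_0$. As $G$ contains $T_0^m$ and is transitive on its factors, $G$ is exceptional.

Finally, suppose that $G$ is given as $T_0\wr R$ on $\PP^m$. Then $M=T_0^m$. Each $V_i$ has the same orbits as $T_i$, so the decomposition found above is the given one. Hence $V_1$ acts only on the first coordinate, where it is $U$ or $U'$ by Lemma~\ref{lemma: two}. The other $V_i$ are its conjugates under $R$.
\end{proof}

The last step concerns structures that are not assumed to be minimal.

\begin{proposition}\label{proposition: rigidity}
Suppose that $G$ has a transitive minimal normal subgroup $M$, and let $N$ be any structure on $L/K$. Then $M=N$, or $M=N^{\op}$, or $G$ is exceptional.
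\end{proposition}

\begin{proof}
Let $P$ be maximal among the proper $G$-stable normal subgroups of $N$. Denote by $\ov\Omega$ the set of $P$-orbits, and by bars the images in $\Perm(\ov\Omega)$. The group $\ov N=N/P$ is characteristically simple. As $M$ is transitive on $\ov\Omega$, it acts faithfully there, and $\ov M$ is a minimal normal subgroup of $\ov G$. Note that if $\ov M$ is regular, then $|\Omega|\le|M|=|\ov\Omega|$, so $P=1$.

Suppose first that $\ov N\cong T^k$ with $T$ nonabelian simple. By Theorem~\ref{theorem: out}, some prime $r$ satisfies $v_r(|T|)>v_r(|\Out(T)|)$. So by~\eqref{eq: legendre}, $|T|^k$ does not divide the order of $\Out(T)\wr S_k$. It does divide $|\ov M|$. Hence $\ov M$ meets $\ov N\times\ov N^{\op}$ nontrivially, and is therefore contained in it. Each of the two projections is trivial or injective on $\ov M$, and an injective one is bijective because $|\ov M|\ge|\ov N|$. By Lemma~\ref{lemma: diagonal}, exactly one is trivial. So $\ov M$ is $\ov N$ or $\ov N^{\op}$. Then $P=1$, and we are done.

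Suppose now that $\ov N$ is abelian, so that it is a minimal structure. If $\ov N\le\ov G$, then $\ov N$ is a minimal normal subgroup of $\ov G$ equal to its own centraliser. It is then the only minimal normal subgroup, so $\ov M=\ov N$, and again we are done. Otherwise $\ov G$ is exceptional, by Proposition~\ref{proposition: abelian}, and it remains to show that $P=1$.

We have $M\cong T_0^m$ and $|\ov N|=8^m$. Since $|N|$ divides $|M|$, the order of $P$ divides $21^m$. Assume that $P\ne1$. After passing to a quotient structure, we may suppose that $P$ is minimal among the nontrivial $G$-stable normal subgroups of $N$. By Burnside's theorem $P$ is soluble, so it is elementary abelian of order $\ell^s$, where $\ell\in\{3,7\}$ and $s\le m$. Now $M$ has an elementary abelian subgroup of order $2^{2m}$, and $\GL_s(\ell)$ has none. So $C_M(P)\ne1$, and hence $M$ centralises $P$.

The centraliser of $P$ in $NG$ is normal, so it contains $[N,M]$. Moreover $N=P[N,M]$, because $[\ov N,\ov M]=\ov N$. Thus $P$ is central in $N$, and $N=P\times Q$ for a $G$-stable $2$-group $Q$. On the set of $Q$-orbits, $M$ is transitive and centralises the regular abelian group $N/Q\cong P$. So $M$ has a nontrivial abelian quotient, which is absurd.
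\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Let $N$ be a minimal structure. By Propositions~\ref{proposition: nonabelian} and~\ref{proposition: abelian}, either $G$ is exceptional, or it contains $N$ or $N^{\op}$. Whichever of these it contains is a minimal normal subgroup, by Lemma~\ref{lemma: partitions}(3). So (1) implies (3). Proposition~\ref{proposition: rigidity} shows that (2) implies (3).

Suppose that $G$ has a regular minimal normal subgroup $M$. Then $M$ is a minimal structure, so (1) and (2) hold. As $G$ is not exceptional, Proposition~\ref{proposition: rigidity} shows that $M$ and $M^{\op}$ are the only structures. The latter is almost classical, hence bijective, so it is minimal exactly when there are no proper intermediate fields.

Suppose that $G=T_0\wr R$ is exceptional. Then $U^m$ and $(U')^m$ are structures. Since $G$ is primitive, every structure is minimal, so (1) and (2) hold. A minimal structure of order $8^m$ is elementary abelian, and it is not contained in $G$. By Proposition~\ref{proposition: abelian}, it is one of these two.
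\end{proof}

The bound sought by Ezome and Greither thus turns out not to depend on the degree.

\begin{corollary}\label{corollary: two}
Let $L/K$ be a finite separable extension of degree greater than one.
\begin{itemize}
\item There are at most two minimal Hopf--Galois structures on $L/K$.
\item Suppose that every intermediate field other than $K$ has Galois closure $E$, as happens when there are no proper intermediate fields. Then $L/K$ has at most two Hopf--Galois structures, and it has at least one if and only if condition \textup{(3)} of Theorem~\ref{theorem: main} holds.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{theorem: main}. The hypothesis of the second says that $L\cap E^X=K$ for every nontrivial normal subgroup $X$ of $G$, that is, that every such $X$ is transitive. So the theorem applies again.
\end{proof}

\begin{example}
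\leavevmode
\begin{itemize}
\item If $[L:K]=p$ is prime, then there is a structure exactly when $G$ has a normal subgroup of order $p$, and it is unique. This is the result of~\cite{Chi89}.
\item If $L/K$ is Galois, then condition (3) says that $G$ is simple. For $G$ nonabelian, we recover the two structures of~\cite{Byo04}. We also recover the result of~\cite{Tsa26,Dam26}: the only minimal structures are the classical one in prime degree and the canonical nonclassical one, $N=G$, for $G$ nonabelian simple.
\end{itemize}
\end{example}

Inseparable extensions are much easier to handle, and they behave differently. Call an additive polynomial over $K$ of degree greater than one \emph{indecomposable} if it is not a composite of two such polynomials.

\begin{theorem}\label{theorem: inseparable}
Let $L/K$ be a finite extension of characteristic $p$ that is not separable. Its minimal Hopf--Galois structures are precisely the algebras $K[\partial]\subseteq\End_K(L)$, with $\partial$ primitive, where $\partial$ is a derivation of $L$ with field of constants $K$ whose minimal polynomial over $K$ is additive and indecomposable. In particular, they can exist only when $L^p\subseteq K$.
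\end{theorem}

\begin{proof}
Let $f$ be an additive polynomial of degree greater than one. The Hopf algebra $K[X]/(f)$, with $X$ primitive, is the restricted enveloping algebra of the span of the elements $X^{p^i}$. The additive polynomials form a ring under composition in which every left ideal is principal, by the division algorithm. So the restricted subalgebras of this span correspond to the monic additive $g$ with $f=h\circ g$ for some additive $h$. Hence $K[X]/(f)$ has exactly two sub Hopf algebras if and only if $f$ is indecomposable.

Consider a minimal structure on $L/K$, with group scheme $\cG$. As $L/K$ is not separable, the first Frobenius kernel is nontrivial, so it equals $\cG$. By minimality, $\Lie(\cG)$ is generated as a restricted Lie algebra by any nonzero element $\partial$. So $H=K[\partial]$ has the stated form.

Conversely, let $\partial$ be as in the statement, with minimal polynomial $f$. The image of $L\otimes_KK[\partial]\to\End_K(L)$ is a subalgebra containing $L$ with centraliser $K$, so the map is surjective by the Jacobson--Bourbaki theorem. Take a monic relation $\sum_ja_j\partial^j=0$ over $L$ of least degree. Its commutator with $\partial$ is the shorter relation $\sum_j\partial(a_j)\partial^j=0$. So all the $a_j$ lie in $K$, the relation has degree $\deg f$, and the map is injective.
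\end{proof}

\begin{remark}
No finite bound as in Corollary~\ref{corollary: two} holds here. If $L/K$ is purely inseparable of degree $p$, then each of the infinitely many $K$-lines in $\Der_K(L)$ gives a different minimal structure; compare~\cite{Cha76}.
\end{remark}

\section{The Hopf--Galois correspondence}\label{sec: bijective}

We now apply the classification to the other extreme. The link is the following observation.

\begin{lemma}\label{lemma: link}
Let $N$ be a bijective structure on a separable extension. Then every $G$-stable subgroup of $N^{\op}$ is normal in $N^{\op}$. If in addition $N$ has exactly two $G$-stable normal subgroups, then $N^{\op}$ is minimal.
\end{lemma}

\begin{proof}
The orbits of a $G$-stable subgroup $Q$ of $N^{\op}$ form a $G$-invariant partition. By bijectivity and Lemma~\ref{lemma: partitions}(1), this partition is $N^{\op}$-invariant. So $Q$ is normal, by Lemma~\ref{lemma: partitions}(2) applied to $N^{\op}$. The second assertion follows from Lemma~\ref{lemma: partitions}(3).
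\end{proof}

\begin{theorem}\label{theorem: simple}
Consider a Hopf--Galois structure on a separable extension $L/K$ whose Hopf algebra has exactly two normal $K$-sub Hopf algebras. Then the following are equivalent:
\begin{itemize}
\item The Hopf--Galois correspondence is bijective.
\item The structure is almost classical, or $L/K$ has no proper intermediate fields.
\end{itemize}
When they hold, $L/K$ is one of the extensions of Theorem~\ref{theorem: main}.
\end{theorem}

\begin{proof}
The second condition implies the first, by Lemma~\ref{lemma: partitions}(1). Conversely, let the structure $N$ be bijective. By Lemma~\ref{lemma: link}, $N^{\op}$ is minimal, which gives the last assertion. By Propositions~\ref{proposition: nonabelian} and~\ref{proposition: abelian}, there are three possibilities. If $N^{\op}\le G$, then $N$ is almost classical. If $G$ is exceptional, then it is primitive. If $N\le G$, then every $G$-stable subgroup of $N$ is normal in $N$. In that case $N$ is both minimal and bijective, and there are no proper intermediate fields.
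\end{proof}

Recall that a group is \emph{quasisimple} if it is perfect and simple modulo its centre. For simple types, the next statement is~\cite[Conjecture 6.1]{DO25}.

\begin{theorem}\label{theorem: conjecture}
A Hopf--Galois structure of quasisimple type on a separable extension has a bijective correspondence if and only if it is almost classical.
\end{theorem}

\begin{proof}
Only one direction needs proof, so let $N$ be bijective. If $N$ is simple, then $N^{\op}$ is minimal by Lemma~\ref{lemma: link}. The last assertion of Proposition~\ref{proposition: nonabelian}, applied to $N^{\op}$, gives $N^{\op}\le G$.

In general, let $Z=N\cap N^{\op}$ be the centre of $N$, and use bars for the action on the $Z$-orbits. The structure $\ov N=N/Z$ is bijective by Lemma~\ref{lemma: subquotients}, so $\ov G$ contains $\ov N^{\op}=N^{\op}/Z$. An element of $G$ with image in $\ov N^{\op}$ centralises $N/Z$. As $N$ is perfect, it centralises $N$, and so lies in $N^{\op}$. Hence $N^{\op}=(G\cap N^{\op})Z$. Taking derived subgroups gives $N^{\op}\le G$.
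\end{proof}

The theorem extends neither to characteristically simple nor to almost simple types. In the two examples below, recall that every transitive permutation group is the group $G$ of some separable extension.

\begin{example}
The two structures on an exceptional extension are bijective and not almost classical. For a nonabelian type, let $G$ be a primitive group of twisted wreath type, such as the one of degree $60^6$ with point stabiliser $A_6$; see~\cite[section 4.7]{DM96}. Its unique minimal normal subgroup $N$ is regular and nonabelian, in this instance $A_5^6$. The structure $N$ is bijective, because $G$ is primitive, but $N^{\op}\not\le G$.
\end{example}

\begin{example}\label{example: symmetric}
Let $n\ge6$ and $\Omega=S_n$, and put $N=\lambda(S_n)$ and $G=\lambda(S_{n-1})\times\rho(A_n)$. The subgroups of $S_n$ normalised by the maximal subgroup $S_{n-1}$ are $1$, $A_{n-1}$, $S_{n-1}$, $A_n$, and $S_n$. So there are five sub Hopf algebras.

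The stabiliser $S$ is the diagonal copy of $A_{n-1}$ in $S_{n-1}\times A_n$. Let $S\le Y\le G$. Then $Y\cap(A_{n-1}\times A_n)=S(1\times Q)$, where $Q$ is $1$, $A_{n-1}$, or $A_n$, and this subgroup has index at most two in $Y$. If the index is two, then it is normalised by some $(b,a)\in Y$ with $b$ odd. For $Q=1$ this forces $a=b$, which is impossible. For the other two choices it forces $Y=S_{n-1}\times Q$. So there are five intermediate fields, and $N$ is bijective. But $G$ has no normal subgroup of order $n!$, so the extension is not even almost classically Galois.
\end{example}

For inseparable extensions there is a further obstruction to bijectivity.

\begin{proposition}\label{proposition: primitive element}
If a finite extension $L/K$ has a bijective Hopf--Galois structure, then it has a primitive element. If $L/K$ is purely inseparable and has a primitive element, then all its structures are bijective.
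\end{proposition}

\begin{proof}
We may assume that $K$ has characteristic $p>0$. Suppose that there is no primitive element. Then $[L:KL^p]\ge p^2$, so $L$ has a $p$-basis $x,y,z_1,\dots,z_t$ over $KL^p$, with $t\ge0$. Put $F=KL^p(z_1,\dots,z_t)$. The derivations of $L$ over $F(y)$, $F(x)$, $F(x+y)$, and $F(xy)$ form the $L$-lines spanned, respectively, by
\begin{equation*}
\partial_x,\qquad\partial_y,\qquad\partial_x-\partial_y,\qquad x\partial_x-y\partial_y.
\end{equation*}

Consider a bijective structure, with group scheme $\cG$ and Lie algebra $\fg$. By subsection~\ref{subsec: inseparable}, we have $L\otimes_K\fg=\Der_K(L)$, and each of the four lines contains a nonzero element of $\fg$. Let $a\partial_x$ and $b\partial_y$ be such elements. The intersection of $\fg$ with $L\partial_x+L\partial_y$ has dimension at most two over $K$, so it is $Ka\partial_x+Kb\partial_y$. The third line now shows that $a/b\in K$, and the fourth that $x/y\in K$. This contradicts the choice of $x$ and $y$.

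If $L/K$ is purely inseparable with a primitive element, then its intermediate fields are the fields $KL^{p^i}$. For any structure, these are the fixed fields of the Frobenius kernels.
\end{proof}

We can now describe the shape of any extension for which the fundamental theorem holds in its strong form.

\begin{theorem}\label{theorem: tower}
Let $L/K$ be a finite field extension admitting a Hopf--Galois structure with bijective correspondence. Then $L/K$ has a primitive element, and there is a tower
\begin{equation*}
K=F_0\subset F_1\subset\dots\subset F_t=L_s
\end{equation*}
in which each $F_i/F_{i-1}$ is one of the extensions of Theorem~\ref{theorem: main}. In particular, each step is almost classically Galois or exceptional.

If $L/K$ is separable and the structure is $N$, then the tower can be chosen together with a subnormal series $N=N_0>N_1>\dots>N_t=1$ such that $F_i/F_{i-1}$ has a structure of type $N_{i-1}/N_i$.
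\end{theorem}

\begin{proof}
A primitive element exists by Proposition~\ref{proposition: primitive element}. If $L/K$ is not separable, let $\cG$ be the group scheme of the structure. An intermediate field of $L_s/K$ is the fixed field of a closed subgroup scheme $\cG'$, and then also of $\cG'\cG^0$. As the correspondence is injective, $\cG'$ contains $\cG^0$. So $\cG/\cG^0$ gives a bijective structure on $L_s/K$, and we may assume that $L/K$ is separable.

We argue by induction on the degree, the case $L=K$ being trivial. Let $N_1$ be maximal among the proper $G$-stable normal subgroups of $N$, and let $F_1$ be its fixed field. By Lemma~\ref{lemma: subquotients}, the structures $N/N_1$ on $F_1/K$ and $N_1$ on $L/F_1$ are bijective. Theorem~\ref{theorem: simple} applies to the first, and the inductive hypothesis to the second.
\end{proof}

\begin{remark}
Every extension of Theorem~\ref{theorem: main} has a bijective structure. The exceptional ones have no proper intermediate fields, so they cannot be left out of Theorem~\ref{theorem: tower}. Example~\ref{example: symmetric} shows that the tower cannot in general be replaced by a single almost classically Galois or exceptional step.
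\end{remark}

The type of an arbitrary structure may bear little resemblance to the Galois group. For instance, an extension with Galois group $A_4\times C_5$ has a structure of type $A_5$; see~\cite{Byo15}. We close by showing that a bijective correspondence rules out such behaviour. For a finite group $X$, write $[X]$ for the formal sum of its composition factors, counted with multiplicity.

\begin{corollary}
Let $N$ be a bijective structure on a separable extension $L/K$. Then, for some integer $\mu\ge0$,
\begin{equation*}
[G]-[S]=[N]+\mu\bigl([\PSL_2(7)]-3[C_2]-[C_3]-[C_7]\bigr).
\end{equation*}
If $8$ does not divide $[L:K]$, or if $\PSL_2(7)$ is not a composition factor of $G$, then $\mu=0$. In these cases the types of all the bijective structures on $L/K$ have the same composition factors. In particular, if $G$ is soluble, then so is $N$.
\end{corollary}

\begin{proof}
Take the tower of Theorem~\ref{theorem: tower}, and put $G_i=\Gal(E/F_i)$. Let $X_i$ be the Galois group of the Galois closure of $F_i/F_{i-1}$, and let $Y_i$ be its point stabiliser. These are the quotients of $G_{i-1}$ and $G_i$ by the same normal subgroup, so
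\begin{equation*}
[G_{i-1}]-[G_i]=[X_i]-[Y_i].
\end{equation*}
If $X_i$ has a regular minimal normal subgroup $M$, then this difference is $[M]$, and $N_{i-1}/N_i\cong M$ by Theorem~\ref{theorem: main}. If $X_i=T_0\wr R$ has degree $8^m$, then $Y_i=(C_7\rtimes C_3)\wr R$. The difference is then $m([T_0]-[C_3]-[C_7])$, while $[N_{i-1}/N_i]=3m[C_2]$.

Summing over $i$ gives the formula, where $8^\mu$ is the product of the degrees of the exceptional steps. So $8^\mu$ divides $[L:K]$. The formula also shows that $\PSL_2(7)$ occurs at least $\mu$ times in $[G]$, and the remaining assertions follow.
\end{proof}

\end{document}
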